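\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\D}{\mathcal{D}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\mylogic}{\ensuremath{\{\exists,\forall,\land,\lor\}\mbox{-}\mathrm{FO}}}
\newcommand{\Logspace}{\ensuremath{\mathrm{L}}}
\newcommand{\NP}{\ensuremath{\mathrm{NP}}}
\newcommand{\coNP}{\ensuremath{\mathrm{co\mbox{-}NP}}}
\newcommand{\Pspace}{\ensuremath{\mathrm{Pspace}}}

\title{On the tetrachotomy for positive equality-free logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Madelaine and Martin showed that model checking the positive equality-free
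fragment of first-order logic over a fixed finite structure is in \Logspace,
\NP-complete, \coNP-complete or \Pspace-complete. Which case occurs depends on
whether the structure is preserved by two kinds of surjective hyper-operation,
called A-shops and E-shops. We give a short, elementary proof of this theorem,
algebraic criterion included. An A-shop allows the quantifier $\forall$ to be
replaced by a constant. When there is no A-shop, the pigeonhole principle
extracts from one explicit sentence a gadget that behaves as a Boolean universal
quantifier. The dual alternative holds for $\exists$, and the four cases are the
four combinations. No cores, Galois connection or earlier dichotomy theorems are
needed.
\end{abstract}

\section{Introduction}

Fix a finite structure $\D$ and a fragment $\mathcal{L}$ of first-order logic.
The \emph{model checking problem} $\mathcal{L}(\D)$ is to decide which sentences
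of $\mathcal{L}$ are true in $\D$; its complexity is what Vardi~\cite{Var82}
calls expression complexity. Allowing only $\exists$ and $\land$ gives the
constraint satisfaction problem, classified by Bulatov~\cite{Bul17} and
Zhuk~\cite{Zhu20}. Adding $\forall$ gives the quantified constraint satisfaction
problem, where many further complexities appear~\cite{ZM22}. Adding $\lor$ as
well gives the subject of this paper, the \emph{positive equality-free} fragment
\mylogic.

After work on domains of up to four elements~\cite{MM12,MM10}, Madelaine and
Martin~\cite{MM11,MM18} classified $\mylogic(\D)$ for every finite $\D$. The
result is the \emph{tetrachotomy} of Table~\ref{tab:main}, in which the
complexity is determined by whether $\D$ is preserved by an \emph{A-shop} and
whether it is preserved by an \emph{E-shop}. Most of their proof concerns the
lower bounds. They set up a Galois connection, pass to a $U$-$X$-core, find a
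normal form for its surjective hyper-endomorphisms, and then construct a hard
structure for each shape that the core may have.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|c|}
\hline
Case & A-shop & E-shop & $\forall$ & $\exists$ & Complexity\\
\hline
I   & yes & yes & constant & constant & in \Logspace\\
II  & yes & no  & constant & Boolean  & \NP-complete\\
III & no  & yes & Boolean  & constant & \coNP-complete\\
IV  & no  & no  & Boolean  & Boolean  & \Pspace-complete\\
\hline
\end{tabular}
\caption{The tetrachotomy. ``Constant'' means that the quantifier can be replaced
by a fixed element; ``Boolean'' means that the corresponding quantifier over
$\{0,1\}$ can be simulated.}
\label{tab:main}
\end{table}

The simplest earlier argument that we know of is the \emph{direttissima} of
Bodirsky, Kozik, Madelaine, Martin and Wrona~\cite{BKMMW24}, which they attribute
to Kozik. It obtains the same four complexities from a different criterion,
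namely whether some sentence \emph{breaks} $\lor$ and whether some sentence
breaks $\land$ (Definition~\ref{def:break}). Its upper bounds come from
exchanging quantifiers and moving them to the atoms. Its lower bounds come from
quantified 1-in-3 satisfiability, with four types of clause to encode and
strategies to transfer. It does not yield the criterion of Table~\ref{tab:main},
and its authors point out that it gives no evident way of telling which case a
given structure falls into. In the more general promise setting, Asimi, Barto and
Butti~\cite{ABB22} derive \NP-hardness and \coNP-hardness from the absence of the
relevant shops, but leave \Pspace-hardness open.

We prove the theorem of Madelaine and Martin in full, from three short lemmata.
The first is the known fact that an A-shop lets $\forall$ be replaced by a
constant~\cite{MM12}. The second is the main point: if there is no A-shop, then a
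sentence that breaks $\lor$ is obtained by deleting disjuncts from one canonical
sentence. This takes the place of all the structure theory of~\cite{MM18}. It
also makes the quantifier rearrangements of~\cite{BKMMW24} unnecessary, because
the upper bounds can now be read off from the shops. The third says that a
breaking sentence acts exactly as a Boolean quantifier, which is checked by
listing the six monotone Boolean functions of two variables. Hardness then
follows by substitution into an arbitrary quantified Boolean formula, with no
clause encodings and no games.

The ingredients have the following origins. The canonical sentence is that of
Madelaine and Martin~\cite{MM12,MM18}, who use it to characterise containment and
definability. The notion of breaking, and the idea of giving each Boolean
variable its own copy of a breaking prefix, are from~\cite{BKMMW24}. For the
fragment without $\forall$, Bodirsky, Hermann and Richoux~\cite{BHR13} already
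combine the pigeonhole principle, a minimal choice of formula and a substitution
for literals. Our contribution is to apply their first two devices to the
canonical sentence, which links shops directly to breaking, and to verify the
substitution in the presence of alternation.

Section~\ref{sec:prelim} fixes notation and treats duality and relativisation.
Section~\ref{sec:tetra} proves the tetrachotomy, with the lower bounds
in~\S\,\ref{sec:hardness}. In~\S\,\ref{sec:meta} we deduce that the criteria
of~\cite{MM18} and~\cite{BKMMW24} coincide.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Basic Definitions}
\label{sec:basic}

Throughout, $\D$ is a structure with a finite non-empty domain $D$ and a finite
relational signature. A \emph{formula} is built from atoms $R(z_1,\ldots,z_r)$
using $\land$, $\lor$, $\exists$ and $\forall$; equality and negation are not
available. The problem $\mylogic(\D)$ asks whether an input sentence $\varphi$
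satisfies $\D\models\varphi$. As in~\cite{MM18}, inputs are taken in prenex form
with no variable quantified twice, which can be arranged in logarithmic space.
Direct evaluation places the problem in \Pspace. It places it in \NP\ for
sentences without $\forall$, and in \coNP\ for sentences without $\exists$, even
when elements of $D$ may occur as constants.

Reductions are logspace many-one reductions. We use only two outside facts.
\begin{itemize}
\item Variable-free Boolean formulae can be evaluated in \Logspace~\cite{Lyn77}.
\item Consider closed quantified Boolean formulae $Q_1p_1\ldots Q_kp_k\,M$, where
  $M$ is built from the literals $p_i$ and $\neg p_i$ using $\land$ and $\lor$.
  Deciding their truth is \Pspace-complete. It is \NP-complete when every $Q_i$
  is $\exists$, and hence \coNP-complete when every $Q_i$ is $\forall$
  (see~\cite{Pap94}).
\end{itemize}

\subsection{Hyper-operations}

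A \emph{shop} (surjective hyper-operation) on $D$ assigns to each $a\in D$ a
non-empty set $f(a)\subseteq D$, in such a way that these sets cover $D$. Its
inverse, given by $f^{-1}(b):=\{a : b\in f(a)\}$, is again a shop. A shop $f$
\emph{preserves} $\D$ if, for every relation $R$ of $\D$,
\[
(a_1,\ldots,a_r)\in R \ \text{ and }\ b_1\in f(a_1),\ldots,b_r\in f(a_r)
\quad\Longrightarrow\quad (b_1,\ldots,b_r)\in R .
\]
It is an \emph{A-shop} if $f(u)=D$ for some $u\in D$, and an \emph{E-shop} if
$f^{-1}(e)=D$ for some $e\in D$. We say that $\D$ \emph{has} an A-shop, or an
E-shop, if it is preserved by one.

\subsection{Duality}

Let $\overline{\D}$ be obtained from $\D$ by complementing every relation. Let
$\overline{\varphi}$ be obtained from $\varphi$ by exchanging $\land$ with $\lor$
and $\forall$ with $\exists$. By de Morgan's laws, $\varphi$ is true in $\D$
exactly when $\overline{\varphi}$ is false in $\overline{\D}$. Moreover, $f$
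preserves $\D$ exactly when $f^{-1}$ preserves $\overline{\D}$: both statements
forbid tuples $\mathbf{a}\in R$ and $\mathbf{b}\notin R$ with $b_j\in f(a_j)$ for
all $j$. In particular, $\D$ has an E-shop if and only if $\overline{\D}$ has an
A-shop.

\subsection{Relativisation}

For $u\in D$, let $\varphi_{[\forall/u]}$ be the result of deleting every
universal quantifier of $\varphi$ and replacing the variable it binds by the
constant $u$. Define $\varphi_{[\exists/e]}$ and $\varphi_{[\forall/u,\exists/e]}$
in the same way. Since there is no negation, replacing $\forall$ by a constant
can only weaken a formula, and replacing $\exists$ by a constant can only
strengthen it.

\begin{lemma}[\cite{MM12}]
\label{lem:relativise}
Let $f$ be a shop that preserves $\D$, and let $\varphi$ be a sentence.
\begin{enumerate}
\item[\textup{(i)}] If $f(u)=D$, then $\varphi$ and $\varphi_{[\forall/u]}$ have
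  the same truth value in $\D$.
\item[\textup{(ii)}] If $f^{-1}(e)=D$, then $\varphi$ and $\varphi_{[\exists/e]}$
  have the same truth value in $\D$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), only the implication from $\varphi_{[\forall/u]}$ to $\varphi$ needs
proof. We show by induction on a formula $\psi$ that, whenever $b_j\in f(a_j)$
for all $j$,
\[
\D\models\psi_{[\forall/u]}(a_1,\ldots,a_r)
\quad\Longrightarrow\quad
\D\models\psi(b_1,\ldots,b_r).
\]
For atoms this is preservation, and the steps for $\land$ and $\lor$ are
immediate. For $\exists$, if $c$ is a witness on the left, then any element of
$f(c)$ is a witness on the right. For $\forall$, the variable takes the value $u$
on the left, and every value it can take on the right lies in $f(u)$. Part (ii)
is part (i) for $\overline{\D}$, $f^{-1}$ and $\overline{\varphi}$.
\end{proof}

\section{Tetrachotomy of $\mylogic(\D)$}
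\label{sec:tetra}

\begin{theorem}[Madelaine and Martin~\cite{MM18}]
\label{thm:main}
For every finite structure $\D$, the problem $\mylogic(\D)$ is
\begin{enumerate}
\item[\textup{I.}] in \Logspace, if $\D$ has an A-shop and an E-shop;
\item[\textup{II.}] \NP-complete, if $\D$ has an A-shop and no E-shop;
\item[\textup{III.}] \coNP-complete, if $\D$ has an E-shop and no A-shop;
\item[\textup{IV.}] \Pspace-complete, if $\D$ has neither.
\end{enumerate}
\end{theorem}

\begin{proof}
Membership of \Pspace\ always holds. By Lemma~\ref{lem:relativise}, an A-shop
removes the universal quantifiers and gives membership of \NP, while an E-shop
removes the existential quantifiers and gives membership of \coNP. If $\D$ has
both, with associated elements $u$ and $e$, then in $\D$
\[
\varphi \;\Longleftrightarrow\; \varphi_{[\exists/e]}
\;\Longrightarrow\; \varphi_{[\forall/u,\exists/e]}
\;\Longrightarrow\; \varphi_{[\forall/u]}
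\;\Longleftrightarrow\; \varphi .
\]
So it suffices to evaluate $\varphi_{[\forall/u,\exists/e]}$. Once its atoms are
looked up in $\D$, this is a variable-free Boolean formula, and the problem is in
\Logspace. The lower bounds are Theorem~\ref{thm:lower} below.
\end{proof}

\subsection{Proving Hardness}
\label{sec:hardness}

\begin{theorem}
\label{thm:lower}
The problem $\mylogic(\D)$ is \NP-hard if $\D$ has no E-shop, \coNP-hard if $\D$
has no A-shop, and \Pspace-hard if $\D$ has neither.
\end{theorem}

The gadgets for the proof are sentences of the following kind, in which $\Q$
stands for a string of quantifiers.

\begin{definition}[\cite{BKMMW24}]
\label{def:break}
A sentence $\Q(\alpha\lor\beta)$ \emph{breaks $\lor$} on $\D$ if it is true,
while $\Q\alpha$ and $\Q\beta$ are both false. A sentence $\Q(\alpha\land\beta)$
\emph{breaks $\land$} on $\D$ if it is false, while $\Q\alpha$ and $\Q\beta$ are
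both true.
\end{definition}

\begin{example}
On the graph $\mathcal{K}_2$, the sentence
$\exists y_0\exists y_1\forall w\,\bigl(E(y_0,w)\lor E(y_1,w)\bigr)$ breaks
$\lor$, and $\forall y_0\forall y_1\exists w\,\bigl(E(y_0,w)\land E(y_1,w)\bigr)$
breaks $\land$.
\end{example}

\subsubsection{Finding the gadgets}

\begin{lemma}
\label{lem:find}
If $\D$ has no A-shop, then some sentence breaks $\lor$ on $\D$. If $\D$ has no
E-shop, then some sentence breaks $\land$ on $\D$. In both cases $\alpha$ and
$\beta$ may be taken quantifier-free.
\end{lemma}

\begin{proof}
The second statement is the first one for $\overline{\D}$, by duality. So assume
that $\D$ has no A-shop. Then some relation of $\D$ is non-empty, since otherwise
every shop would preserve $\D$.

Let $m:=|D|^2$, and take variables $\mathbf{y}=(y_d)_{d\in D}$ and
$\mathbf{w}=(w_1,\ldots,w_m)$. A tuple $\mathbf{t}\in D^m$ \emph{labels} these
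variables: $y_d$ gets the label $d$, and $w_i$ gets the label $t_i$. Let
$\delta_{\mathbf{t}}$ be the conjunction of all atoms in these variables that are
true in $\D$ when each variable is set to its label. For non-empty
$S\subseteq D^m$, put
\[
\theta_S:=\exists\mathbf{y}\,\forall\mathbf{w}\
\bigvee_{\mathbf{t}\in S}\delta_{\mathbf{t}} .
\]

\emph{The sentence $\theta_S$ is true for $S=D^m$.} Set $y_d:=d$ for each $d$.
If $\mathbf{w}$ then receives the value $\mathbf{t}$, the disjunct
$\delta_{\mathbf{t}}$ holds.

\emph{The sentence $\theta_S$ is false for $S=\{\mathbf{t}\}$.} Suppose that it
is true, and fix witnesses for $\mathbf{y}$. By the pigeonhole principle, some
$u\in D$ labels at least $|D|$ of the variables $w_i$. Choose values for
$\mathbf{w}$ so that these variables run through all of $D$. The resulting
assignment satisfies $\delta_{\mathbf{t}}$. Define
\[
f(d):=\{\text{values of the variables labelled } d\}.
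\]
Each $f(d)$ contains the value of $y_d$, and $f(u)=D$, so $f$ is an A-shop. Let
$(a_1,\ldots,a_r)\in R$ and $b_j\in f(a_j)$ for all $j$, and pick variables $z_j$
with label $a_j$ and value $b_j$. Then $R(z_1,\ldots,z_r)$ is a conjunct of
$\delta_{\mathbf{t}}$, so $(b_1,\ldots,b_r)\in R$. Thus $f$ preserves $\D$, a
contradiction.

Now take a smallest non-empty $S$ for which $\theta_S$ is true. It has at least
two elements, so we may split it into two non-empty parts. Let $\alpha$ and
$\beta$ be the disjunctions of the $\delta_{\mathbf{t}}$ over these two parts. By
the minimality of $S$, the sentence
$\exists\mathbf{y}\,\forall\mathbf{w}\,(\alpha\lor\beta)$ breaks $\lor$.
\end{proof}

\subsubsection{Using the gadgets}

We let $\alpha$ play the part of a literal $p$, and $\beta$ that of $\neg p$.
Under a given assignment, $\alpha$ and $\beta$ may be both true or both false.
The next lemma shows that this is harmless in a monotone context.

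\begin{lemma}
\label{lem:simulate}
Let $F\colon\{0,1\}^2\to\{0,1\}$ be monotone.
\begin{enumerate}
\item[\textup{(i)}] If $\Q(\alpha\lor\beta)$ breaks $\lor$ on $\D$, then
  $\D\models\Q\,F(\alpha,\beta)$ if and only if $\forall p\,F(p,\neg p)$.
\item[\textup{(ii)}] If $\Q(\alpha\land\beta)$ breaks $\land$ on $\D$, then
  $\D\models\Q\,F(\alpha,\beta)$ if and only if $\exists p\,F(p,\neg p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are six monotone functions $F$, and the Boolean sides take these values.
\[
\begin{array}{c|cccccc}
F(a,b) & 0 & a\land b & a & b & a\lor b & 1\\
\hline
\forall p\,F(p,\neg p) & 0&0&0&0&1&1\\
\exists p\,F(p,\neg p) & 0&0&1&1&1&1
\end{array}
\]
By Definition~\ref{def:break} and the monotonicity of quantifiers, the truth
values of $\Q\,F(\alpha,\beta)$ form the first row in case (i) and the second row
in case (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
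Call the Boolean quantifier $\forall$ \emph{available} if $\D$ has no A-shop, and
$\exists$ available if $\D$ has no E-shop. For each available quantifier fix a
gadget from Lemma~\ref{lem:find}: one that breaks $\lor$ for $\forall$, and one
that breaks $\land$ for $\exists$. By~\S\,\ref{sec:basic}, it suffices to reduce
from the evaluation of quantified Boolean formulae
$\Phi=Q_1p_1\ldots Q_kp_k\,M$ whose quantifiers are all available.

For each $i$, let $\Q_i,\alpha_i,\beta_i$ be a copy of the gadget for $Q_i$ on
fresh variables. Put
\[
\Phi':=\Q_1\ldots\Q_k\,M',
\]
where $M'$ is $M$ with each literal $p_i$ replaced by $\alpha_i$ and each literal
$\neg p_i$ by $\beta_i$. The gadgets are fixed, so $\Phi'$ can be computed in
logarithmic space.

We show by induction on $k$ that $\D\models\Phi'$ if and only if $\Phi$ is true.
For the sake of the induction, we allow the constants $0$ and $1$ in $M$ and
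leave them unchanged in $M'$. The case $k=0$ is trivial. Let $k\geq 1$. For
$a,b\in\{0,1\}$, obtain $\Phi_{a,b}$ from $\Phi$ by deleting $Q_1p_1$ and
replacing the literals $p_1$ and $\neg p_1$ by $a$ and $b$, respectively. Let
$F(a,b)$ be the truth value of $\Phi_{a,b}$. Then $F$ is monotone, and $\Phi$ is
equivalent to $Q_1p\,F(p,\neg p)$.

Give any values to the variables of $\Q_1$, and let $a$ and $b$ be the resulting
truth values of $\alpha_1$ and $\beta_1$. These variables occur in $M'$ only
inside $\alpha_1$ and $\beta_1$. Hence $\Q_2\ldots\Q_k\,M'$ has the same truth
value as $(\Phi_{a,b})'$, which is $F(a,b)$ by induction. So $\Phi'$ is
equivalent on $\D$ to $\Q_1\,F(\alpha_1,\beta_1)$. By Lemma~\ref{lem:simulate},
this is equivalent to $Q_1p\,F(p,\neg p)$, and so to $\Phi$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{The Meta-Problem}
\label{sec:meta}

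The same lemmata identify the three known ways of telling the cases apart: the
algebraic and logical criteria of~\cite{MM18}, and the criterion
of~\cite{BKMMW24}. No assumption on complexity classes is involved.

\begin{corollary}
\label{cor:criteria}
The following are equivalent for a finite structure $\D$.
\begin{enumerate}
\item[\textup{(i)}] $\D$ has an A-shop.
\item[\textup{(ii)}] There is $u\in D$ such that every sentence $\varphi$ has the
  same truth value in $\D$ as $\varphi_{[\forall/u]}$.
\item[\textup{(iii)}] No sentence breaks $\lor$ on $\D$.
\end{enumerate}
The dual equivalences hold for E-shops, $\varphi_{[\exists/e]}$ and $\land$.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:relativise} shows that (i) implies (ii), and Lemma~\ref{lem:find}
that (iii) implies (i). Assume (ii). After relativisation, the prefix of a
sentence $\Q(\alpha\lor\beta)$ is purely existential, and so it distributes over
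$\lor$. Hence if this sentence is true, so is $(\Q\alpha)_{[\forall/u]}$ or
$(\Q\beta)_{[\forall/u]}$, and therefore so is $\Q\alpha$ or $\Q\beta$. This
gives (iii).
\end{proof}

Since $D$ carries only finitely many shops, one can decide from $\D$ whether some
sentence breaks $\lor$ or $\land$. This removes the non-constructivity noted
in~\cite{BKMMW24}.

\section{Conclusion}

We have obtained the tetrachotomy as the product of two dichotomies, one for each
quantifier: over a finite structure, a quantifier can either be replaced by a
constant or be used to simulate its Boolean counterpart. The only step that draws
on the absence of a shop is Lemma~\ref{lem:find}, and it rests on a single
application of the pigeonhole principle.

That lemma also marks the limits of the method. It needs a finite domain, whereas
the hardness results of~\cite{BKMMW24} apply to infinite structures as well. Its
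last step needs truth and falsity to be measured in the same structure, so it
does not settle the promise problems left open in~\cite{ABB22}.

\end{document}
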